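\documentclass{amsproc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{theorem-definition}[theorem]{Theorem-Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\CH}{\mathcal{CH}}
\newcommand{\coCH}{\mathrm{co}\mathcal{CH}}
\newcommand{\hcoCH}{\widehat{\mathrm{co}\mathcal{CH}}{}}
\newcommand{\hOm}{\widehat{\mathbf{\Omega}}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\Ch}{\mathsf{Ch}_{\kk}}
\newcommand{\Dk}{\mathcal{D}(\kk)}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\sq}{\mathbin{\square}}
\DeclareMathOperator{\Map}{Map}
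\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\BarC}{Bar}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[An algebraic model for mapping spaces]{An algebraic model for mapping spaces with non-simply connected target}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the coHochschild model of the free loop space to spaces of maps out of any finite connected complex $K$. To a simplicial set $X$ we associate a chain complex assembled from the chains on $X$ and tensor powers of their extended cobar construction. For $K=S^1$ it is Rivera's extended coHochschild complex. It is naturally quasi-isomorphic to the singular chains on $\Map(K,|X|)$ whenever $\pi_i|X|=0$ for $2\le i\le \dim K$, with no condition on the fundamental group. Unless $K$ is homotopy equivalent to a graph, no model that is invariant under cobar quasi-equivalences can work for all $X$ and over all fields. We also prove that the extended coHochschild complex carries every natural structure of the chains on the free loop space, including the $E_\infty$-coalgebra structure, the $O(2)$-action and the power maps.
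\end{abstract}

\maketitle

\section{Introduction}

Given a finite connected CW complex $K$ and a space $Y$, let $\Map(K,Y)$ be the space of continuous maps from $K$ to $Y$. The case $K=S^1$ is the free loop space $LY$. Two constructions model the chains on such a space in terms of the chains on $Y$. Anderson's cosimplicial model \cite{An} accepts any $K$, but its basic convergence theorem requires $Y$ to be $\dim K$-connected. Rivera's extended coHochschild complex \cite{Ri} accepts the realization $Y=|X|$ of any simplicial set, but only $K=S^1$. We construct a model that is valid in both situations and determine how far a model of this kind can go.

Here is the picture behind the construction. The coHochschild complex is spanned by the closed necklaces of \cite{RS}. These consist of a marked simplex, containing the base point of the loop, and a string of simplices leading from its last vertex back to its first. To describe maps out of a wedge of $n$ circles, we hang $n$ strings from the same marked simplex. When the base point crosses that simplex, the piece it leaves behind must be copied into all $n$ strings. A general $K$ is then resolved by wedges of circles, and the resulting complexes are totalized. Four observations make this work.

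\begin{enumerate}[wide, labelindent=0pt, itemsep=4pt]
\item The copying is performed by the coproduct of the extended cobar construction $A=\hOm(C_*(X))$. This coproduct makes $A^{\otimes n}$ into an $A$-bimodule, and the coHochschild complex with coefficients in $A^{\otimes n}$ models maps out of a wedge of $n$ circles.

\item Maps between wedges of circles have no evident action on these complexes, because the coproduct is not cocommutative. Inverses and degenerate edges also get in the way of the method of acyclic models. The method does apply once we enlarge the category of simplicial sets, by allowing extra edges that may be sent to arbitrary edge paths.

\item Anderson resolves $K$ by finite sets. If we resolve it by wedges of circles, each term already accounts for the fundamental group of the target, which then has no effect on convergence.

\item All these complexes are invariant under \emph{$\hOm$-quasi-equivalences}, the maps that induce a quasi-equivalence of extended cobar constructions. Over a field such a map can change the higher homotopy groups. This limits every model with the same invariance.
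\end{enumerate}

The following statement summarizes the results. Coefficients are in a nonzero commutative ring $\kk$.

\begin{theorem*}
For every finite connected CW complex $K$ there is a functor
\[X\longmapsto \hcoCH^K_*(X)=\prod_{p\ge0}s^{-p}\,\coCH_*(C_*(X);N^p)\]
from simplicial sets to chain complexes, where $N^p$ is an explicit sub-bimodule of a tensor power of $A$. For $K=S^1$ it is the extended coHochschild complex. It has the following properties.
\begin{enumerate}[label=\emph{(\alph*)}]
\item If $\pi_i(|X|,x)=0$ for all $x$ and $2\le i\le\dim K$, then $\hcoCH^K_*(X)$ is naturally quasi-isomorphic to $C_*(\Map(K,|X|))$. If $X$ is connected and a prime $\ell$ is nilpotent in $\kk$, it is enough that these groups be finite $\ell$-groups.
\item The functor sends $\hOm$-quasi-equivalences to quasi-isomorphisms. If $K$ is not homotopy equivalent to a graph, then over some prime field no functor with this property naturally computes $H_*(\Map(K,|X|))$ for all $X$. For $K=S^d$, $d\ge2$, the condition on $\pi_d$ cannot be dropped over any field.
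\item The construction is homotopy coherently functorial in $K$. For $K=S^1$ and arbitrary $X$, every natural structure on $C_*(L|X|)$ is realized by natural chain operations on the extended coHochschild complex. This includes the $E_\infty$-coalgebra structure, the $O(2)$-action, the power maps and all their compatibilities.
\end{enumerate}
\end{theorem*}

For $K=S^1$ the hypothesis in (a) is empty and we recover the main theorem of \cite{Ri}. For surfaces it asks only that $\pi_2$ vanish. When $X$ is simply connected, the range in (a) is the one for the models of Anderson, Patras--Thomas \cite{PT} and Ginot--Tradler--Zeinalian \cite{GTZ}. Resolving $K$ by its Kan loop group is an idea used by Huebschmann \cite{Hu} for maps into classifying spaces of Lie groups, and by Berest, Ramadoss and Yeung \cite{BRY} to define representation homology. Our convergence argument is a fibrewise version of Dwyer's theorem on the Eilenberg--Moore spectral sequence \cite{Dw}.

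Parts of the structure in (c) were known. Rivera and Tolosa \cite{RT} identified the circle action for the singular chains on a space; Proposition \ref{mixed} extends their result to all simplicial sets. Coproducts on coHochschild complexes were constructed by Hess, Parent and Scott \cite{HPS} and, in a cubical setting, by Saneblidze \cite{Sa}. Hess and Rognes \cite{HR} modeled power maps in special cases, and Medina-Mardones and Rivera \cite{MR} modeled the $E_\infty$-coalgebra of the based loop space. The string topology operations of \cite{RTa} use Poincar\'e duality and are not natural in our sense.

Two limitations should be stated. For wedges of circles the differential is explicit. For other $K$, its components that raise $p$ are natural operations obtained by acyclic models, and we do not give closed formulas for them. Also, the negative result in (b) concerns invariant models over fields. It does not exclude models that lack this invariance, or that exist only over $\mathbb{Z}$.

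\section{Preliminaries}

Differentials have degree $-1$, the shift $s$ raises degrees by one, and signs follow the Koszul rule. We write $C_*$ for the normalized chains on a simplicial set and for the singular chains on a space. Morphisms of dg categories and groupoids are multiplied from left to right.

Let $\mathcal{S}$ be the $\infty$-category of spaces and $\Dk$ the derived $\infty$-category of $\kk$. Limits and colimits in them are homotopy limits and colimits. When forming a functor category we enlarge the universe so that the source is small. Two functors to $\Ch$ are \emph{naturally quasi-isomorphic} if they are equivalent as functors to $\Dk$, that is, joined by a zigzag of natural quasi-isomorphisms.

\subsection{Bimodules and the Hochschild complex}\label{hoch}
For complexes indexed by pairs of elements of a set $O$, put $(U\sq V)(x,z)=\bigoplus_yU(x,y)\otimes V(y,z)$. This is the cotensor product over $\kk[O]$. For a dg category $A$ with objects $O$, let $\BarC(A)=\bigoplus_{q\ge0}A\sq(sA)^{\square q}\sq A$ be the unnormalized bar resolution. The Hochschild complex with coefficients in a dg bimodule $M$ is
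\[\CH_*(A;M)=\BarC(A)\otimes_{A^e}M=\bigoplus_{q\ge0}\ \bigoplus_{x_0,\dots,x_q}s^qA(x_0,x_1)\otimes\dots\otimes A(x_{q-1},x_q)\otimes M(x_q,x_0).\]
All our dg categories have non-negatively graded, free morphism complexes. For these, a quasi-equivalence $f\colon A\to A'$ together with a quasi-isomorphism $M\to f^*M'$ induces a quasi-isomorphism of Hochschild complexes.

Suppose $A$ is enriched in dg coalgebras, and let $E$ be a finite ordered set. Then
\[A^{\otimes E}(x,y):=A(x,y)^{\otimes E}\]
is a dg bimodule, on which $A$ acts through the iterated coproduct. For $E=\emptyset$ it is the constant bimodule $\kk$. For $E'\subseteq E$, applying the counit to the factors outside $E'$ gives a bimodule map $A^{\otimes E}\to A^{\otimes E'}$, which we call \emph{restriction}.

\subsection{The extended cobar construction}
For a simplicial set $X$, let $C=C_*(X)$ be its $B_\infty$-categorical coalgebra of chains and $A=A_X=\hOm(C)$ its extended cobar construction \cite{Ri,MRZ}. We use the following description.

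The objects of $A$ are the vertices of $X$. Each nondegenerate $n$-simplex $\sigma$ with $n\ge1$ gives a morphism $\{\sigma\}$ of degree $n-1$ from its first vertex to its last. As a graded category, $A$ is freely generated by these morphisms, with those of degree $0$ inverted. For degenerate $\sigma$, the symbol $\{\sigma\}$ means an identity if $n=1$ and zero if $n>1$. The differential is
\[D\{\sigma\}=\sum_{0<i<n}\pm\big(\{d_i\sigma\}-\{\sigma(0,\dots,i)\}\{\sigma(i,\dots,n)\}\big).\]
In degree $0$ we have $A_0=\kk[\Pi X]$, where $\Pi X$ is the free groupoid on the nondegenerate edges. The $B_\infty$-structure enriches $A$ in dg coalgebras, and the morphisms of $\Pi X$ are set-like.

Let $GX$ be the Kan loop groupoid of $X$. It is a simplicial groupoid with the vertices as objects, and $G_0X=\Pi X$. Its classifying space $BGX$, the realization of its levelwise nerve, is naturally weakly equivalent to $|X|$ \cite{DK}. The shuffle map is a map of coalgebras \cite[17.6]{EM}, so $C_*(GX)$ is a category enriched in dg coalgebras.

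\begin{theorem}[{\cite[Theorem 1.2]{MRZ}}]\label{theta}
There is a natural functor $\theta\colon A_X\to C_*(GX)$ of categories enriched in dg coalgebras which is the identity on objects and a quasi-isomorphism on all morphism complexes.
\end{theorem}

For reduced $X$ this is due to Hess--Tonks \cite{HT} and Franz \cite{Fr}. By naturality for $\Delta^1\to X$, the functor $\theta$ is the identity of $\kk[\Pi X]$ in degree $0$. The theorem shows that a map of connected simplicial sets is an $\hOm$-quasi-equivalence if it induces an isomorphism on the $\kk$-homology of based loop spaces.

\subsection{Natural chain operations}
Let $\mathcal{N}$ be the $\infty$-category obtained from the category of functors $\sSet\to\Ch$ by inverting only the \emph{natural chain homotopy equivalences}. It is the dg nerve of the dg category whose morphism complexes consist of natural transformations \cite[1.3.4.5]{HA}. Thus the morphisms and higher homotopies of $\mathcal{N}$ are actual natural operations on the given complexes, and not zigzags.

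The objectwise tensor product makes $\mathcal{N}$ symmetric monoidal. It is stable and has products, so it has all limits. The evident functor $\mathcal{N}\to\Fun(\sSet,\Dk)$ is exact and preserves products, so it preserves limits.

\section{The coHochschild complex with coefficients}

We first define the complexes attached to wedges of circles. Then we compare them with a larger model that is strictly functorial in free groups.

\subsection{The small resolution}
Following Cuntz and Quillen \cite{CQ}, let $\Omega^1$ be the kernel of the composition $A\sq A\to A$, with its universal derivation $\dd a=a\otimes1-1\otimes a$. Let $\mathcal{Q}=(A\sq A)\oplus s\Omega^1$ be the mapping cone of the inclusion $\Omega^1\to A\sq A$.

A derivation of the graded category $A$ may be prescribed freely on the generators $\{\sigma\}$. Hence $\Omega^1$ is the free graded bimodule on the elements $\dd\{\sigma\}$. Let $C(x,y)$ be spanned by the nondegenerate simplices with first vertex $x$ and last vertex $y$. Sending a vertex $x$ to $1_x\otimes1_x$, and a simplex $\sigma$ of positive dimension to $s\dd\{\sigma\}$, gives a natural isomorphism of graded bimodules $A\sq C\sq A\cong\mathcal{Q}$. In these terms the differential of an $n$-simplex is
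\[\sum_{0<i<n}\pm d_i\sigma+\sum_{0<i\le n}\pm\{\sigma(0,\dots,i)\}\cdot\sigma(i,\dots,n)+\sum_{0\le i<n}\pm\,\sigma(0,\dots,i)\cdot\{\sigma(i,\dots,n)\}.\]
So $\mathcal{Q}$ is the small resolution of \cite{Ri}, formed with the extended cobar construction.

\begin{definition}
The \emph{coHochschild complex with coefficients} in a dg $A$-bimodule $M$ is
\[\coCH_*(C;M)=\mathcal{Q}\otimes_{A^e}M\cong\bigoplus_{x,y}C(x,y)\otimes M(y,x).\]
\end{definition}

For $M=\kk$ this is the usual chain complex of $X$. For $M=A$ it is the extended coHochschild complex $\hcoCH_*(C)$. The next proposition is a localized version of the contraction in \cite{Ri}.

\begin{proposition}\label{small}
There is a chain homotopy equivalence $\coCH_*(C;M)\simeq\CH_*(A;M)$ whose maps and homotopies are natural in $X$ and $M$.
\end{proposition}
\begin{proof}
Both $\mathcal{Q}$ and $\BarC(A)$ are free graded bimodules on natural, non-negatively graded modules of generators. Both have an augmentation $\epsilon$ to $A$ and a section $\eta(a)=a\otimes1$. Both have a natural $\kk$-linear homotopy $h$, preserving sources and targets, with $\partial h+h\partial=1-\eta\epsilon$ and $\epsilon h=0$. For $\BarC(A)$ it is the extra degeneracy. For $\mathcal{Q}$ it is $h(a\otimes b)=s(a\otimes b-ab\otimes1)$, with $h=0$ on $s\Omega^1$.

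The boundary of a generator $v$ involves only generators of lower degree. So the recursion $f(v)=\eta\epsilon(v)+hf(\partial v)$ defines a bimodule map from either resolution to the other. By induction $\partial f=f\partial$ and $\epsilon f=\epsilon$. Likewise, if $g$ is a bimodule chain endomorphism with $\epsilon g=0$, then $H(v)=h(g(v)-H(\partial v))$ defines a bimodule homotopy with $\partial H+H\partial=g$. Apply this to the two composites minus the identity, and tensor with $M$.
\end{proof}

\subsection{Wedges of circles}
Let $G=GX$, let $F$ be a finitely generated free group, and let $\Fun(F,G_n)$ be the groupoid of functors from $F$ to $G_n$. Let $Z_q(F)$ be the simplicial set whose $n$-simplices are the $q$-simplices of the nerve of $\Fun(F,G_n)$. Let $W(F)$ be the total complex of the simplicial chain complex $[q]\mapsto C_*(Z_q(F))$. It is strictly contravariant in $F$.

Evaluation gives a map $|Z_\bullet(F)|\to\Map(BF,BG)$, natural in $F$ and $G$. It is a weak equivalence. Indeed, we may assume that $G$ is connected and replace it by one of its vertex groups. If $E$ is a basis of $F$, the source is then the Borel construction of the conjugation action on $G^E$. The map lies over $BG$, and on fibres it is the equivalence $G^E\to(\Omega BG)^E$. Thus
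\begin{equation}\label{Wmap}
W(F)\simeq C_*(\Map(BF,BG)),\quad\text{naturally in $F$ and $G$.}
\end{equation}

\begin{proposition}\label{zigzag}
Let $F_E$ be the free group on a finite ordered set $E$. There are natural quasi-isomorphisms
\[\CH_*(A;A^{\otimes E})\xrightarrow{\ \theta\ }\CH_*\big(C_*G;(C_*G)^{\otimes E}\big)\xleftarrow{AW}\CH_*\big(C_*G;C_*(G^E)\big)\xrightarrow{EZ}W(F_E)\]
that commute with restriction to subsets of $E$.
\end{proposition}
\begin{proof}
The first map exists and is a quasi-isomorphism by Theorem \ref{theta}.

The groupoid $G$ acts diagonally on both sides of $(x,y)\mapsto G(x,y)^E$, so $C_*(G^E)$ is a $C_*G$-bimodule. Its action maps are coalgebra maps, because the shuffle map is one. The Alexander--Whitney map $C_*(G^E)\to(C_*G)^{\otimes E}$ is the iterated coproduct followed by the projections to the factors, and these projections are equivariant. Hence it is a quasi-isomorphism of bimodules. This gives the second map.

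For the third, use the isomorphism
\[\coprod_{x_0,\dots,x_q}G(x_0,x_1)\times\dots\times G(x_{q-1},x_q)\times G(x_q,x_0)^E\cong Z_q(F_E).\]
It sends $(g_1,\dots,g_q,(m_e))$ to the string of functors $\rho_i(e)=g_{i+1}\cdots g_qm_eg_1\cdots g_i$, joined by the natural transformations $g_i$. The faces of the nerve become the Hochschild faces. The shuffle map is associative and commutative, so it commutes with these faces, and it is a quasi-isomorphism for each $q$. All three maps are compatible with counits and with projections $G^E\to G^{E'}$.
\end{proof}

Write $\Gamma_E=BF_E$ for the wedge of circles indexed by $E$. The two propositions and \eqref{Wmap} give the following.

\begin{corollary}\label{wedge}
For every simplicial set $X$, the complexes $\coCH_*(C;A^{\otimes E})$ and $C_*(\Map(\Gamma_E,|X|))$ are naturally quasi-isomorphic.
\end{corollary}

\section{Natural operations on the coHochschild complex}

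A zigzag of quasi-isomorphisms does not by itself carry natural operations over to the small complex. To do so we show that the Hochschild complex is projective as a functor on a larger category.

\subsection{Simplicial sets with free edges}
\begin{definition}
An object of the category $\mathsf{T}$ is a pair $(X,Q)$, where $X$ is a simplicial set and $Q$ is a quiver with vertex set $X_0$. Write $X\cup Q$ for $X$ with one new edge attached for each arrow of $Q$. A morphism $(X,Q)\to(X',Q')$ consists of a simplicial map $f\colon X\to X'$ and, for each arrow $x\to y$ of $Q$, a morphism $f(x)\to f(y)$ in $\Pi(X'\cup Q')$. It induces a functor $\Pi(X\cup Q)\to\Pi(X'\cup Q')$, and composition is defined by means of these functors.
\end{definition}

The category $\mathsf{T}$ contains $\sSet$ as the pairs with no arrows. It has finite coproducts, given by disjoint union.

The category $A_{X\cup Q}$ is obtained from $A_X$ by freely adjoining an invertible set-like $0$-cycle for each arrow of $Q$. Similarly, $G(X\cup Q)$ is obtained from $GX$ by freely adjoining morphisms in simplicial degree $0$. Therefore $A$, $G$ and $\theta$ extend to $\mathsf{T}$. So do the equivalence \eqref{Wmap} and the zigzag of Proposition \ref{zigzag}.

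\begin{lemma}\label{projective}
Each $\CH_n(A;A^{\otimes E})$ is a projective object in the category of functors from $\mathsf{T}$ to $\kk$-modules.
\end{lemma}
\begin{proof}
For each simplex $\sigma$ of dimension $r\ge2$, replace the generator $\{\sigma\}$ by the endomorphism $\{\sigma\}\{\sigma(0,r)\}^{-1}$ of its first vertex. Writing $\Pi=\Pi(X\cup Q)$, we obtain an isomorphism, natural on $\mathsf{T}$,
\[A(x,y)\cong\bigoplus\kk[\Pi(x,v_1)]\otimes C_{r_1}(v_1)\otimes\kk[\Pi(v_1,v_2)]\otimes\dots\otimes C_{r_m}(v_m)\otimes\kk[\Pi(v_m,y)].\]
The sum is over $m\ge0$, vertices $v_j$ and integers $r_j\ge2$. Here $C_r(v)$ denotes the normalized $r$-chains of $X$ with first vertex $v$, placed in degree $r-1$.

The usual natural splitting $C_r(X)\to\kk[X_r]$, with image $\bigcap_{i>0}\ker d_i$, is a composite of the operators $1-s_{i-1}d_i$ for $i\ge1$. These preserve first vertices. So $C_r(v)$ is a natural summand of the free module on all $r$-simplices with first vertex $v$.

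It follows that $\CH_n(A;A^{\otimes E})$ is a natural summand of a direct sum of functors $\kk[\mathcal{Z}]$ of the following form. An element of $\mathcal{Z}(X,Q)$ is a finite list of simplices of $X$ of prescribed dimensions, some of them vertices, together with morphisms of $\Pi$ joining the first vertices of prescribed pairs in the list. Such a functor $\mathcal{Z}$ is represented by a disjoint union of standard simplices with one arrow for each of these morphisms. Hence $\kk[\mathcal{Z}]$ is projective by the Yoneda lemma.
\end{proof}

\subsection{Realization of all natural structure}
\begin{theorem}\label{realization}
There is an exact symmetric monoidal functor
\[\mathcal{R}\colon\Fun(\mathcal{S},\Dk)\longrightarrow\mathcal{N}\]
with equivalences $\mathcal{R}(\Phi)(X)\simeq\Phi(|X|)$ in $\Dk$, natural in $\Phi$ and $X$ and compatible with tensor products. For every $E$ there is a natural chain homotopy equivalence
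\[\mathcal{R}\,C_*(\Map(\Gamma_E,-))\simeq\coCH_*(C;A^{\otimes E})\]
which induces the quasi-isomorphism of Corollary \ref{wedge}.
\end{theorem}
\begin{proof}
Give $\Fun(\mathsf{T},\Ch)$ the projective model structure, and let $\mathsf{P}$ be the category of cofibrant objects. It contains the bounded below complexes of projective functors. Its localization at the objectwise quasi-isomorphisms is $\Fun(\mathsf{T},\Dk)$ \cite[1.3.4.25]{HA}.

Since $\mathsf{T}$ has finite coproducts, linearized representable functors are closed under the objectwise tensor product and include the unit. So $\mathsf{P}$ is symmetric monoidal. Its objects take cofibrant values, so the identification of its localization is symmetric monoidal.

A quasi-isomorphism between objects of $\mathsf{P}$ is a natural chain homotopy equivalence. Restriction to $\sSet$ therefore descends to a symmetric monoidal functor
\[\mathrm{res}\colon\Fun(\mathsf{T},\Dk)\to\mathcal{N}.\]
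It is exact because restriction preserves mapping cones. Define $\mathcal{R}(\Phi)=\mathrm{res}(\Phi\circ BG)$, where $BG\colon\mathsf{T}\to\mathcal{S}$. The first assertion holds because $BGX\simeq|X|$ on $\sSet$.

By Lemma \ref{projective}, Proposition \ref{zigzag} and \eqref{Wmap}, the complex $\CH_*(A;A^{\otimes E})$ is a cofibrant model for $C_*(\Map(\Gamma_E,BG))$. Proposition \ref{small} identifies its restriction to $\sSet$ with $\coCH_*(C;A^{\otimes E})$ in $\mathcal{N}$.
\end{proof}

\begin{corollary}\label{structure}
The extended coHochschild complex $\hcoCH_*(C_*(X))$ is an $E_\infty$-coalgebra in $\mathcal{N}$, on which the monoid $\Map(S^1,S^1)$ acts coherently by coalgebra maps. The natural quasi-isomorphism with $C_*(L|X|)$ preserves this structure. Moreover, every morphism $C_*(L-)^{\otimes m}\to C_*(L-)^{\otimes n}$ in $\Fun(\mathcal{S},\Dk)$, of any degree, is induced by a natural chain map $\hcoCH_*^{\otimes m}\to\hcoCH_*^{\otimes n}$.
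\end{corollary}
\begin{proof}
Apply $\mathcal{R}$ to the corresponding structure on the functor $C_*(L-)$.
\end{proof}

The monoid $\Map(S^1,S^1)$ contains $O(2)$ and the power maps. In the same way, the inclusion of constant loops and evaluation at the base point are realized as maps of $E_\infty$-coalgebras in $\mathcal{N}$.

\subsection{The circle action}
The circle action has an explicit formula. Write
\[\hcoCH_*(C)=\Big(\bigoplus_xA(x,x)\Big)\oplus s(\Omega^1\otimes_{A^e}A).\]
Put $P(a)=s(\dd a\otimes1)$ on the first summand and $P=0$ on the second. On words without inverses, this is the operator $P$ of \cite{Ri,RT}.

\begin{proposition}\label{mixed}
For every simplicial set $X$, the operator $P$ makes $\hcoCH_*(C)$ into a mixed complex. It is naturally quasi-isomorphic to $C_*(L|X|)$ as a module over $C_*(S^1)\simeq\kk[\varepsilon]/(\varepsilon^2)$, for one of the two orientations of the circle.
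\end{proposition}
\begin{proof}
The map $\Omega^1\otimes_{A^e}A\to\bigoplus_xA(x,x)$ sends $\dd a\otimes b$ to the graded commutator of $a$ and $b$. It kills $\dd a\otimes1$. Its image is killed by $P$, because $\dd$ is a derivation. Since $\dd$ also commutes with differentials, $\partial P+P\partial=0$. Clearly $P^2=0$.

By Corollary \ref{wedge}, both $P$ and rotation define algebra maps from $\kk[\varepsilon]/(\varepsilon^2)$ to the derived endomorphism algebra of the functor $X\mapsto C_*(L|X|)$. Since $\mathcal{S}$ is a localization of $\sSet$, the Yoneda lemma identifies this algebra with $C_*(LS^1)$. Its homology lies in degrees $0$ and $1$. The source has a quasi-free resolution with generators in degrees $1,3,5,\dots$. So such a map is determined up to homotopy by the image of $\varepsilon$ in $H_1(LS^1)$. This image is the value of the operator on the class of the identity loop.

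For $X=\Delta^1/\partial\Delta^1$ we have $A=\kk[t^{\pm1}]$, and the coHochschild differential vanishes. The summand of total exponent $\pm1$ has basis $t^{\pm1},P(t^{\pm1})$. So $P$, like rotation, sends the identity loop to a generator of $H_1$ of its component. Both operators and the comparison zigzag are defined over $\mathbb{Z}$, so the two generators agree up to sign.
\end{proof}

\section{The coHochschild complex over a finite complex}

\subsection{Presentations}
A \emph{presentation} of a finite connected complex $K$ consists of a simplicial group $F_\bullet$, finite ordered bases $E_p$ of the groups $F_p$ with $s_i(E_{p-1})\subseteq E_p$, and an equivalence $K\simeq|BF_\bullet|$. In particular each $F_p$ is free. Presentations exist: replace $K$ by a finite simplicial set with one vertex and take its Kan loop group, with $E_p=K_{p+1}\setminus s_0K_p$. For a wedge of circles we use a constant simplicial group.

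Fix a presentation, and define the $A$-bimodule
\[N^p=\bigcap_{0\le i<p}\ker\big(A^{\otimes E_p}\to A^{\otimes s_i(E_{p-1})}\big).\]
The complexes $W(F_p)$ form a cosimplicial object in $\Fun(\mathsf{T},\Ch)$. Let $W^p\subseteq W(F_p)$ be its normalization, the joint kernel of the codegeneracies. Equivalently, $W^p$ is the joint kernel of the restrictions to the subsets $s_i(E_{p-1})$.

\begin{lemma}\label{normalized}
The complex $\CH_*(A;N^p)$ consists of projective functors on $\mathsf{T}$, and it admits a natural quasi-isomorphism to $W^p$.
\end{lemma}
\begin{proof}
Let $V^E$ be any of the four complexes in Proposition \ref{zigzag}. For subsets $I_1,\dots,I_r$ of $E$, let $V^E(I_1,\dots,I_r)$ be the joint kernel of the restrictions to the $V^{I_j}$. We claim that the natural sequence
\begin{equation}\label{ses}
0\to V^E(I_1,\dots,I_r)\to V^E(I_1,\dots,I_{r-1})\to V^{I_r}(I_1\cap I_r,\dots,I_{r-1}\cap I_r)\to0
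\end{equation}
is exact. This can be checked one object of $\mathsf{T}$ at a time, and without differentials.

The graded module $V^E$ is a sum over sequences $(x_0,\dots,x_q)$ of vertices lying in one component. For each sequence choose $\gamma\in\Pi(x_q,x_0)$. Inserting $\gamma$ in the missing coordinates splits all the restrictions. The operators $\iota_e$, which forget the coordinate $e$ and reinsert $\gamma$, are commuting idempotents. Hence $V^E=\bigoplus_{J\subseteq E}V_J$, where $V_J$ is the image of $\prod_{e\in J}(1-\iota_e)\prod_{e\notin J}\iota_e$. Restriction to $I$ is the projection onto the summands with $J\subseteq I$. The claim follows.

By induction on $r$, the sequences \eqref{ses} show that the zigzag of Proposition \ref{zigzag} restricts to quasi-isomorphisms of joint kernels. With Lemma \ref{projective}, they also show that the joint kernels in the first complex are degreewise projective, since the kernel of a surjection between projectives is projective. One of these joint kernels is $\CH_*(A;N^p)$. A zigzag of quasi-isomorphisms out of a bounded below complex of projectives is represented by a single chain map.
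\end{proof}

\subsection{The construction}
\begin{theorem-definition}\label{construction}
There are natural operations
\[D_r\colon\coCH_*(C;N^p)\to\coCH_{*+r-1}(C;N^{p+r}),\qquad r\ge1,\]
such that
\[\hcoCH^K_*(X):=\Big(\prod_{p\ge0}s^{-p}\coCH_*(C;N^p),\ \partial+D_1+D_2+\cdots\Big)\]
is a chain complex, equivalent in $\mathcal{N}$ to $\Tot\mathcal{R}\,C_*(\Map(BF_\bullet,-))$. We call it the \emph{extended coHochschild complex of $X$ over $K$}.
\end{theorem-definition}
\begin{proof}
We use the following transfer procedure twice. Let $U_0\leftarrow U_1\leftarrow\cdots$ be a tower with $U_0=U^0$, in which $U_n=U_{n-1}\oplus s^{-n}U^n$ is the desuspended mapping cone of a chain map $u_n\colon U_{n-1}\to s^{1-n}U^n$. Let $\phi^n\colon V^n\to U^n$ be chain maps, and assume one of the following:
\begin{enumerate}[label=(\roman*)]
\item the $\phi^n$ are quasi-isomorphisms and the $V^n$ are bounded below complexes of projectives;
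\item the $\phi^n$ are chain homotopy equivalences.
\end{enumerate}
We construct a tower $V_n=V_{n-1}\oplus s^{-n}V^n$ of the same form and a map of towers $\phi_n\colon V_n\to U_n$, starting from $\phi_0=\phi^0$. In either case there is a chain map $v_n\colon V_{n-1}\to s^{1-n}V^n$ such that $\phi^nv_n$ is homotopic to $u_n\phi_{n-1}$. Let $V_n$ be its desuspended cone. The homotopy gives a triangular chain map $\phi_n$ with diagonal entries $\phi_{n-1}$ and $\phi^n$. By the five lemma, $\phi_n$ is a quasi-isomorphism in case (i) and a chain homotopy equivalence in case (ii).

Start with the tower whose $n$-th term is the total complex of $W^0\to\dots\to W^n$. By \eqref{Wmap}, it models the partial totalizations $\Tot_nC_*(\Map(BF_\bullet,BG))$ on $\mathsf{T}$. Case (i) and Lemma \ref{normalized} replace it by a tower of cofibrant objects with layers $s^{-p}\CH_*(A;N^p)$. Partial totalizations are finite limits and $\mathrm{res}$ is exact. So the restriction of this tower to $\sSet$ is $\Tot_n\mathcal{R}\,C_*(\Map(BF_\bullet,-))$.

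Case (ii) and Proposition \ref{small} replace the restricted tower by an equivalent one with layers $s^{-p}\coCH_*(C;N^p)$. Its inverse limit has the stated form. Its maps are degreewise naturally split surjections, so this inverse limit is also a limit in $\mathcal{N}$.
\end{proof}

For a wedge of circles $N^p=0$ when $p>0$, so $\hcoCH^{\Gamma_E}_*(X)=\coCH_*(C;A^{\otimes E})$. In particular $\hcoCH^{S^1}_*(X)=\hcoCH_*(C_*(X))$.

\begin{remark}
For $K=\Delta^2/\partial\Delta^2$, the set $E_p$ has $p$ elements and the $s_i(E_{p-1})$ are the complements of its points. So $N^p=\bar A^{\otimes p}$, where $\bar A$ is the kernel of the counit. The underlying graded module of $\hcoCH^{S^2}_*(X)$ thus combines $C$ with a completed double cobar construction.
\end{remark}

\subsection{Functoriality and invariance}
Let $\mathcal{B}\subset\mathcal{S}$ be the full subcategory on the finite wedges of circles, including the point. Given a functor $\Psi$ from $\mathcal{B}^{op}$ to an $\infty$-category with limits, define
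\[\Psi^\sharp(K)=\lim_{(\Gamma\to K)\in(\mathcal{B}_{/K})^{op}}\Psi(\Gamma).\]
This is a contravariant functor of $K$ which agrees with $\Psi$ on $\mathcal{B}$.

\begin{lemma}\label{descent}
If $K_\bullet$ is a simplicial object in connected spaces, then $\Psi^\sharp(|K_\bullet|)\simeq\Tot\Psi^\sharp(K_\bullet)$.
\end{lemma}
\begin{proof}
The functor $\Psi$ extends to a functor on presheaves over $\mathcal{B}$ that takes colimits to limits, and $\Psi^\sharp(K)$ is its value on $\Map(-,K)$. It therefore suffices to show that $|\Map(\Gamma,K_\bullet)|\simeq\Map(\Gamma,|K_\bullet|)$ for a wedge $\Gamma$ of $n$ circles. Such a wedge is equivalent to the graph with two vertices joined by $n+1$ edges, so $\Map(\Gamma,K)\simeq K\times_{K^{n+1}}K$. Realization commutes with finite products, and with pullbacks over a levelwise connected base \cite[5.5.6.17]{HA}.
\end{proof}

\begin{theorem}\label{functorial}
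In $\mathcal{N}$ there is an equivalence
\[\hcoCH^K_*\simeq\lim_{\Gamma\to K}\mathcal{R}\,C_*(\Map(\Gamma,-)).\]
Consequently $\hcoCH^K_*$ is independent of all choices up to natural chain homotopy equivalence, and it is a contravariant functor from the $\infty$-category of finite connected complexes to $\mathcal{N}$. It sends $\hOm$-quasi-equivalences to quasi-isomorphisms.
\end{theorem}
\begin{proof}
Apply Lemma \ref{descent} to $K\simeq|BF_\bullet|$ and use Theorem-Definition \ref{construction}. For the last assertion, an $\hOm$-quasi-equivalence induces a quasi-isomorphism on each $\CH_*(A;A^{\otimes E})$ by \S\ref{hoch}, and hence on the limit.
\end{proof}

Evaluating at $X$ gives a comparison map in $\Dk$, natural in both $K$ and $X$:
\begin{equation}\label{comparison}
u_K\colon C_*(\Map(K,|X|))\longrightarrow\lim_{\Gamma\to K}C_*(\Map(\Gamma,|X|))\simeq\hcoCH^K_*(X).
\end{equation}

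\section{The coHochschild complex as a model for mapping spaces}

We prove that $u_K$ is an equivalence by attaching cells to $K$. Say that a family of groups is \emph{uniformly $\kk$-nilpotent} if there is an integer $\nu\ge1$ such that, for every group $H$ in the family, the augmentation ideal $I$ of $\kk[H]$ satisfies $I^\nu=0$. Trivial groups qualify. So does a finite family of finite $\ell$-groups, if $\ell$ is nilpotent in $\kk$.

\subsection{A fibrewise Eilenberg--Moore theorem}
Let $\rho\colon U\to Y$ be a map of spaces with a section $\sigma$, and let $f\colon V\to U$ be any map. The \emph{cobar construction over $Y$} is the cosimplicial space
\[\mathcal{C}^q=V\times_YU\times_Y\dots\times_YU\qquad(q\text{ copies of }U).\]
For a point $(v,b_1,\dots,b_q)$ over $y$, put $b_0=f(v)$ and $b_{q+1}=\sigma(y)$. The coface $d^i$ repeats $b_i$, for $0\le i\le q+1$, and each codegeneracy deletes one of $b_1,\dots,b_q$. There is a coaugmentation $V\times_UY\to\mathcal{C}^\bullet$.

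\begin{proposition}\label{EMprop}
Suppose that the groups $\pi_1(U_y,\sigma(y))$, for $y\in Y$, are uniformly $\kk$-nilpotent. Then $C_*(V\times_UY)\to\Tot C_*(\mathcal{C}^\bullet)$ is an equivalence.
\end{proposition}
Neither the space $Y$ nor the set $\pi_0(U_y)$ is restricted in any way.
\begin{proof}
\emph{Step 1: reduction to connected fibres.} Write $U=U^0\sqcup U^1$, where $U^0$ is the union of the components that meet the section. The monodromy of $\rho$ fixes the component of $\sigma(y)$ in $U_y$. So this component is the whole fibre of $U^0\to Y$.

The totalization can be computed from the cofaces alone. They preserve the part of $\mathcal{C}^\bullet$ where $b_0,\dots,b_q$ all lie in $U^0$, and they also preserve its complement $\mathcal{C}'^\bullet$. The first part is the cobar construction of $f^{-1}(U^0)\to U^0$, and it receives the coaugmentation. We show that the complement contributes nothing.

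On a component of $\mathcal{C}'^q$, let $j\le q$ be the last index with $b_j\in U^1$. Define an operator $h$ on homology as follows. If $j\ge1$ and $b_{j-1}\in U^1$, then $h$ is $(-1)^{j-1}$ times the codegeneracy deleting $b_j$. Otherwise $h=0$. Let $\delta=\sum_i(-1)^id^i$, and let $z$ be a homology class of this component. We always have $(-1)^jhd^jz=z$.

In the second case $hd^iz=0$ for all $i\ne j$. In the first case, let $z'$ be the result of deleting $b_j$. Then $hd^iz=(-1)^jd^iz'$ for $i<j$, and $hd^iz=(-1)^{j-1}d^{i-1}z'$ for $i>j$. Thus $h\delta z=z+(-1)^j\delta z'=z-\delta hz$. In both cases $h\delta+\delta h=1$.

So every cochain complex $H_t(\mathcal{C}'^\bullet)$ is exact. The maps in the tower of partial totalizations of $C_*(\mathcal{C}'^\bullet)$ are then zero on homology, and the limit is acyclic. We may therefore assume that $\rho$ has connected fibres.

\emph{Step 2: connected fibres.} We work in the $\infty$-category $\Fun(U,\Dk)$ of local systems on $U$. Let $\mathbb{T}=\rho^*\rho_!$, where $\rho_!$ takes chains along the fibres, and let $\mathbb{J}$ be the fibre of the unit $\mathrm{id}\to\mathbb{T}$. The monad $\mathbb{T}$ is the linearization of the monad $U\times_Y-$ on spaces over $U$. Put $M=\sigma_!\kk$. Then the coaugmented object $C_*(V\times_UY)\to C_*(\mathcal{C}^\bullet)$ is obtained from the standard resolution $M\to\mathbb{T}^{\bullet+1}M$ by applying the exact functor $\colim_Vf^*$.

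For any exact monad, the fibre of $M\to\Tot_n\mathbb{T}^{\bullet+1}M$ is $\mathbb{J}^{n+1}M$, and the tower maps are induced by $\mathbb{J}\to\mathrm{id}$. This is the usual comparison of the $\Tot$ tower with the Adams tower. It follows from the description of $\Tot_n$ as the limit of the punctured cube of cofaces. We must therefore show that
\begin{equation}\label{vanish}
\lim_n\ \colim_Vf^*\mathbb{J}^nM\simeq0.
\end{equation}

Call a local system \emph{$t$-connective} if its homology vanishes below degree $t$. Let $M'$ be $t$-connective. Since the fibres of $\rho$ are connected, $\mathbb{T}M'$ is $t$-connective, and $H_t(\mathbb{T}M')$ is the module of coinvariants of $H_t(M')$ under the fundamental group of the fibre. Hence $\mathbb{J}M'$ is $t$-connective, and the image of $H_t(\mathbb{J}M')$ in $H_t(M')$ is $I\cdot H_t(M')$, where $I$ is the augmentation ideal of that group. Iterating, $\mathbb{J}^\nu M'\to M'$ is zero on $H_t$. It therefore factors through the $(t+1)$-connective cover of $M'$.

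We claim that, for $0$-connective $M'$, the map $\mathbb{J}^{r\nu}M'\to M'$ factors through an $r$-connective object. Suppose it factors through such an object $M''$. By naturality, $\mathbb{J}^{(r+1)\nu}M'\to M'$ then factors through $\mathbb{J}^\nu M''\to M''$, and so through an $(r+1)$-connective object. This proves the claim by induction.

Apply the claim to $M'=\mathbb{J}^nM$. The functor $\colim_Vf^*$ preserves connectivity. So any $r\nu$ consecutive maps of the tower in \eqref{vanish} compose to zero on homology in degrees below $r$. The Milnor sequence now gives \eqref{vanish}.
\end{proof}

\subsection{The main theorem}
\begin{theorem}\label{main}
Let $X$ be a simplicial set such that the groups $\pi_i(|X|,x)$, for $x\in X_0$ and $2\le i\le d$, are uniformly $\kk$-nilpotent. Then
\[u_K\colon C_*(\Map(K,|X|))\longrightarrow\hcoCH^K_*(X)\]
is an equivalence for every finite connected complex $K$ of dimension at most $d$.
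\end{theorem}
\begin{proof}
Put $Y=|X|$ and $\Psi=C_*(\Map(-,Y))$. By \eqref{comparison}, we must show that $\Psi(K)\to\Psi^\sharp(K)$ is an equivalence. We use induction on $m=\dim K\le d$. If $m\le1$, then $K$ is equivalent to an object of $\mathcal{B}$ and there is nothing to prove.

Let $m\ge2$. After collapsing a maximal tree, $K$ is the mapping cone of a pointed map $S\to K'$. Here $K'$ is the $(m-1)$-skeleton and $S$ is a wedge of $c$ spheres of dimension $m-1$. The mapping cone is the realization of the bar construction
\[K_q=K'\vee S\vee\dots\vee S\qquad(q\text{ copies of }S).\]
Each $K_q$ is finite and connected, of dimension at most $m-1$. By induction and Lemma \ref{descent},
\[\Psi^\sharp(K)\simeq\Tot\Psi^\sharp(K_\bullet)\simeq\Tot C_*(\Map(K_\bullet,Y)).\]

Let $V=\Map(K',Y)$ and $U=\Map(S,Y)$. Let $\rho\colon U\to Y$ be evaluation at the base point, with the constant maps as section. Then $\Map(K_\bullet,Y)$ is the cobar construction over $Y$, and $V\times_UY=\Map(K,Y)$. The fibre $U_y=(\Omega_y^{m-1}Y)^c$ has fundamental group $\pi_m(Y,y)^c$. The augmentation ideal of this group is a sum of $c$ commuting ideals, each with vanishing $\nu$-th power. So these groups are uniformly $\kk$-nilpotent, and Proposition \ref{EMprop} completes the induction.
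\end{proof}

For example, $\hcoCH^K_*(X)$ computes the homology of the whole space of maps from a closed surface $K$ to a lens space, to $\mathbb{RP}^n$ with $n\ge3$, or to $S^1\vee S^3$, with any coefficients.

\section{The hypothesis on higher homotopy groups}

For $K=S^1$ no hypothesis on $X$ is needed, and one would like the same for all $K$. We show that for invariant models this is impossible.

Let $\pi=\pi_1K$. Let $\cd K$ be the largest $d$ such that $H^d(K;M)\ne0$ for some $\mathbb{Z}[\pi]$-module $M$. If $\cd K\le1$, then $K$ is homotopy equivalent to a graph. Indeed, the chains on the universal cover are then equivalent to a projective complex of length at most one \cite{Wa}. This complex is a resolution of $\mathbb{Z}$, because $H_1$ of the cover vanishes. So $K$ is aspherical, and $\pi$ is free by Stallings' theorem \cite{St}.

If $d=\cd K\ge2$, then $K$ is a homotopy retract of its $d$-skeleton $K^{(d)}$. The reason is that the homotopy fibre of $K^{(d)}\to K$ is $(d-1)$-connected, so the obstructions to a section lie in cohomology of degree greater than $d$. Since $u_K$ is natural in $K$, Theorem \ref{main} holds with $\cd K$ in place of $\dim K$. This bound is sharp for every $K$.

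\begin{theorem}\label{sharp}
Let $K$ be a finite connected complex with $d=\cd K\ge2$. There is a prime field $\kk$ and an $\hOm$-quasi-equivalence $f\colon X\to X'$ such that
\begin{enumerate}
\item $X$ and $X'$ are connected, with homotopy groups only in degrees $1$ and $d$, and
\item the map $H_0(\Map(K,|X|);\kk)\to H_0(\Map(K,|X'|);\kk)$ is not injective.
\end{enumerate}
For $K=S^d$ there is such an $f$ over every field.
\end{theorem}
\begin{proof}
The functor $H^d(K;-)$ is right exact and commutes with direct sums. Hence $H=H^d(K;\mathbb{Z}[\pi])$ is nonzero. It is a finitely generated $\mathbb{Z}[\pi]$-module, being a retract of $H^d(K^{(d)};\mathbb{Z}[\pi])$.

If $H\otimes\mathbb{Q}\ne0$, put $M=\mathbb{Q}[\pi]$ and $\kk=\mathbb{F}_2$. Otherwise $H$ has finite exponent, so $H/\ell H\ne0$ for some prime $\ell$, and we put $M=\mathbb{F}_\ell[\pi]$ and $\kk=\mathbb{Q}$. For $K=S^d$ and a given field $\kk$, take instead $M=\mathbb{F}_\ell$ with $\ell\ne\operatorname{char}\kk$. In every case $H^d(K;M)\ne0$, and the reduced $\kk$-homology of $K(M,d-1)$ vanishes.

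Let $f\colon X\to X'=B\pi$ be the Borel construction of the action of $\pi$ on $K(M,d)$, which has a zero section. The map $\Omega|X|\to\Omega|X'|\simeq\pi$ has fibres $K(M,d-1)$. So it is a $\kk$-homology equivalence, and $f$ is an $\hOm$-quasi-equivalence.

The fibre of $\Map(K,|X|)\to\Map(K,|X'|)$ over the classifying map $\kappa\colon K\to B\pi$ has $H^d(K;M)$ as its set of components. The components of $\Map(K,|X|)$ lying over the component of $\kappa$ are the orbits of $\pi_1(\Map(K,|X'|),\kappa)$ on this set. The zero class is fixed, because $f$ has a section. There are therefore at least two orbits, which proves (2).
\end{proof}

\begin{corollary}
For a finite connected complex $K$, the following are equivalent.
\begin{enumerate}
\item Over every field there is a functor $\sSet\to\Ch$ that sends $\hOm$-quasi-equivalences to quasi-isomorphisms and whose homology is naturally isomorphic to $H_*(\Map(K,|X|))$ for all $X$.
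\item $K$ is homotopy equivalent to a graph.
\end{enumerate}
\end{corollary}
\begin{proof}
If (2) holds, take $\hcoCH^K_*$. If not, then $\cd K\ge2$, and Theorem \ref{sharp} contradicts (1).
\end{proof}

\end{document}
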